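\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Higher Discrete Homotopy Groups of Coxeter Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barcelo, Severs and White (2011) identified the fundamental group of the complement of a $k$-parabolic arrangement with a discrete fundamental group of the Coxeter complex, and conjectured the same for the higher homotopy groups.
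Yamagata (2026) gave a computer-assisted counterexample in degree two, for type $A_5$ and $k=4$.
We compute the second discrete homotopy group for every finite reflection group and every $k$, which decides the conjecture in degree two.
We show that the conjecture holds in all degrees when $k=3$.
For every $k\geq 4$, we show that the map inducing the isomorphism of fundamental groups is null-homotopic in types $A$ and $D$, and that its source and target need not have the same homology.
For $k=5$ and $k=6$ we give examples in which the discrete group is infinite and the classical group is finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite real reflection group of rank $n$, and let $3\leq k\leq n+1$.
The \emph{$k$-parabolic arrangement} $\WW_{n,k}$ consists of the fixed spaces of the irreducible parabolic subgroups of $W$ of rank $k-1$.
In type $A$ it is the $k$-equal arrangement.
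The homology of its complement $\M(\WW_{n,k})$ was computed by Bj\"orner and Welker \cite{BW} in type $A$, and by Severs and White \cite{SW} in general.
This paper is about the relation between the homotopy groups of the complement and the \emph{discrete homotopy groups} $A^q_m$ of the Coxeter complex $\CC(W)$. The latter were introduced in \cite{BKLW}, and they depend only on which chambers share a face of dimension $q$.

The relation was first found in degree one. Babson and Bj\"orner observed it independently in type $A$ (see \cite{BL}), and Barcelo, Severs and White \cite{BSW} proved that
\begin{equation}\label{eq:bsw}
\pi_1(\M(\WW_{n,k}))\cong A_1^{n-k+1}(\CC(W))
\end{equation}
for all $W$ and $k$. For $k=3$ they deduced that this group is the kernel of the natural map $W'\to W$, where $W'$ is the right-angled Coxeter group in which the same pairs of generators commute as in $W$. This extended a theorem of Khovanov \cite{Kho}. They also proposed the following.

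\begin{conjecture*}[Conjecture 6.2 in \cite{BSW}]
For all $m$, $\pi_m(\M(\WW_{n,k}))\cong A_m^{n-k+1}(\CC(W))$.
\end{conjecture*}

Higher discrete homotopy groups have proved hard to compute; see Lutz \cite{Lutz}.
An important tool is the theorem of Carranza and Kapulkin \cite{CK} that they are the ordinary homotopy groups of an infinite-dimensional cubical complex, which for $A_*^{n-k+1}(\CC(W))$ we denote by $X_k(W)$.
Using their work and a computer calculation, Yamagata \cite{Yam} recently showed that $A_2^{2}(\CC(A_5))\otimes\mathbb{F}_2=0$, whereas $\pi_2(\M(\WW_{5,4}))\cong\mathbb{Z}^{49}$ in type $A_5$.
So the conjecture is false in at least one case, and the question becomes how much of it is true.

Our first result answers this question in degree two. Let $\EE$ be the arrangement of fixed spaces of the parabolic subgroups of types $B_3$ and $H_3$.

\begin{theorem*}[Theorem \ref{thm:two}]
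The group $A_2^{n-k+1}(\CC(W))$ is trivial if $k\neq4$, and is isomorphic to $\pi_2(\M(\EE))$ if $k=4$.
The conjecture holds for $m=2$ if and only if $k\neq 4$ or $W$ has no parabolic subgroup of type $A_3$.
\end{theorem*}

In particular, the group vanishes integrally for all $W$ of type $A$, $D$ or $E$, and the conjecture already fails for $W=A_3$.

The isomorphism \eqref{eq:bsw} is induced by a map
\[
\gamma\colon\M(\WW_{n,k})\longrightarrow X_k(W),
\]
canonical up to homotopy, which we call the \emph{comparison map}.
The natural form of the conjecture is that $\gamma$ is a homotopy equivalence. A weaker form asks only that the two spaces be homotopy equivalent. We decide both forms for every value of $k$.

\begin{theorem*}[Theorems \ref{thm:three}, \ref{thm:null} and \ref{thm:homology}]
If $k=3$, then $\gamma$ is a homotopy equivalence for every $W$. If $k\geq4$, then:
\begin{enumerate}
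\item $\gamma$ is null-homotopic whenever $W$ is of type $A$ or $D$;
\item there is an $n$ with $k\leq n\leq k^{3/2}$ such that, for $W=A_n$, the spaces $\M(\WW_{n,k})$ and $X_k(W)$ have different rational homology.
\end{enumerate}
\end{theorem*}

Thus for $k\geq4$ the discrete theory loses every class of the $k$-equal complement, and acquires new classes of its own.
For $k=5$ and $k=6$ the new classes give counterexamples to the conjecture as literally stated (Theorem \ref{thm:examples}).
For $k\geq7$ we do not rule out that the homotopy groups of the two spaces are abstractly isomorphic.
None of our proofs uses a computer.

Section 2 recalls a cell model for the complement.
In Section 3 we construct $\gamma$, show that it is onto in degree two, and settle the case $k=3$.
Section 4 computes the second discrete homotopy group, and Section 5 treats higher degrees for $k>3$.
Section 6 lists what remains open.

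\section{A cell model for the $\WW_{n,k}$-arrangement}

Our reference for reflection groups is \cite{Hum}. Let $W$ act essentially on $\mathbb{R}^n$, with simple reflections $S$ and simple roots $\alpha_s$.
A subset $I\subseteq S$ is viewed as a subdiagram of the Coxeter diagram, and $W_I$ is the subgroup it generates.
The \emph{support} $\supp(w)$ is the set of simple reflections occurring in a reduced word for $w$. It is the smallest $I$ with $w\in W_I$.

Choose a point $p$ in the open fundamental chamber, and let $P$ be the $W$-Permutahedron, the convex hull of $Wp$.
We identify $w\in W$ with its chamber and with the vertex $wp$.
The faces of $P$ are the polytopes $wF_I$, where $F_I$ is the convex hull of $W_Ip$. Their vertex sets are the cosets $wW_I$, and we call $W_I$ their \emph{type}.
The barycenter of $wF_I$ lies in the closure of every chamber in $wW_I$, and its stabilizer is $wW_Iw^{-1}$.

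\begin{proposition}[\cite{BZ}, \cite{SW}]\label{prop:model}
Let $\mathscr{A}$ be the arrangement of fixed spaces of a conjugation-invariant family of nontrivial parabolic subgroups. Let $P(\mathscr{A})$ be the union of the faces $wF_I$ such that $W_I$ contains no member of the family.
Then the inclusion $P(\mathscr{A})\subseteq\M(\mathscr{A})$ is a homotopy equivalence.
\end{proposition}

Indeed, $\mathscr{A}$ meets the barycentric subdivision of $P$ in a full subcomplex, and $P(\mathscr{A})$ is spanned by the remaining vertices.

We write $P_k=P(\WW_{n,k})$. A face $wF_I$ belongs to $P_k$ exactly when every connected component of $I$ has at most $k-2$ elements. In particular, $P_k$ contains the $(k-2)$-skeleton of $P$, and $P_{n+2}=P$.

\begin{lemma}\label{lem:link}
If $I$ is connected and $|I|=k-1$, then the sphere $\partial F_I$ has infinite order in $H_{k-2}(P_k)$.
\end{lemma}

\begin{proof}
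Orthogonal projection along $\Fix(W_I)$ sends $\M(\WW_{n,k})$ into $\mathbb{R}^{k-1}\setminus\{0\}$. It sends $F_I$ bijectively onto a polytope with $0$ in its interior.
\end{proof}

\section{Discrete Homotopy Theory}

In this section we construct the comparison map and prove the positive results about it.

For vertices $x,y$ of a simple graph, write $x\sim y$ if they are equal or adjacent. A \emph{graph map} is a map on vertices that preserves $\sim$.
The group $A_m(\Gamma)$ consists of the graph maps from the grid $\mathbb{Z}^m$ to $\Gamma$ that send all but finitely many vertices to a base point, up to based discrete homotopy.
For a simplicial complex $\Delta$ we have $A^q_m(\Delta)=A_m(\Gamma^q(\Delta))$, where $\Gamma^q(\Delta)$ joins two maximal simplices if they share at least $q+1$ vertices \cite{BKLW}.

Let $Q_m$ be the graph of the cube $\{0,1\}^m$. An \emph{$m$-cube} of $\Gamma$ is a graph map $f\colon Q_m\to\Gamma$.
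Following \cite{BBLL}, take one copy of $[0,1]^m$ for each $m$-cube $f$. Glue its facets to the copies belonging to the restrictions of $f$, and collapse it along every coordinate on which $f$ does not depend.
The result is a CW complex $X(\Gamma)$, whose cells are the cubes that depend on all of their coordinates.

\begin{theorem}[Theorem 5.1 in \cite{CK}]\label{thm:CK}
For $m\geq1$ there is a natural isomorphism $A_m(\Gamma)\cong\pi_m(X(\Gamma))$.
\end{theorem}

The realization used in \cite{CK} also collapses the cubes called connections. This does not change the homotopy type (compare \cite{Ant}). By the gluing lemma and induction on skeleta it suffices to check this on a standard cube with connections, and there both realizations are contractible.

Call graph maps $f,g\colon\Gamma\to\Gamma'$ \emph{near} if $f(x)\sim g(x)$ for all $x$. Near maps turn each $m$-cube of $\Gamma$ into an $(m+1)$-cube of $\Gamma'$, so they induce homotopic maps $X(\Gamma)\to X(\Gamma')$. For example, $X(\Gamma)$ is contractible if $\Gamma$ is a complete graph or a cube.

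We will make repeated use of the \emph{carrier lemma}. Suppose that each cell $e$ of a CW complex is assigned a contractible subcomplex $C(e)$ of another CW complex, with $C(e')\subseteq C(e)$ whenever $e'$ is a face of $e$. Then there is a cellular map sending each $e$ into $C(e)$, and any two maps with this property are homotopic through such maps. To extend such a map from a subcomplex, only the carriers of the new cells need be contractible. The same statements hold for augmentation-preserving chain maps.

We now turn to the Coxeter complex. Two chambers $u,v$ have $n-|\supp(u^{-1}v)|$ vertices in common. Hence $\Gamma_k(W)=\Gamma^{n-k+1}(\CC(W))$ is the graph on $W$ in which
\[
u\sim v\quad\Longleftrightarrow\quad|\supp(u^{-1}v)|\leq k-2 .
\]
Put $X=X_k(W)=X(\Gamma_k(W))$. For a face $F$ of $P$, let $X_F\subseteq X$ consist of the cubes whose vertices all lie in $F$. If $F=wF_I$, then $X_F$ is a copy of $X_k(W_I)$. These subcomplexes also underlie the filtration by parabolic support in \cite{Yam}.

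\begin{lemma}\label{lem:contr}
If $F$ is a face of $P_k$, then $X_F$ is contractible.
\end{lemma}

\begin{proof}
We may assume $F=F_I$. Write $W_I=W_{I_1}\times\dots\times W_{I_t}$ with $|I_j|\leq k-2$, and let $q_j$ replace the first $j$ coordinates by the identity. Each $q_j$ is a graph map, $q_{j-1}$ is near $q_j$, and $q_t$ is constant.
\end{proof}

\begin{definition}
A map $\phi$ from a subcomplex of $P$ to $X$ is \emph{carried} if $\phi(F)\subseteq X_F$ for every face $F$ of the subcomplex. We use the same word for augmentation-preserving maps of cellular chains. The \emph{comparison map} is a carried cellular map $\gamma\colon P_k\to X$.
\end{definition}

By Lemma \ref{lem:contr}, $\gamma$ exists and is unique up to homotopy. It can be taken to be the inclusion on the $1$-skeleton, so it induces the map \eqref{eq:bsw}.

In the other direction, multilinear interpolation gives a map $\Psi\colon X\to P$. On an $m$-cube $f$ it is defined by
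\begin{equation}\label{eq:psi}
\Psi(f,t)=\sum_{x\in\{0,1\}^m}\ \prod_{i=1}^m t_i^{x_i}(1-t_i)^{1-x_i}\; f(x)p ,
\end{equation}
and it satisfies $\Psi(X_F)\subseteq F$ for every face $F$.

Let $T$ be the union of the $X_F$ over the faces $F$ of $P_k$. The maps $\gamma\colon P_k\to T$ and $\Psi\colon T\to P_k$ are homotopy inverses by the carrier lemma. For $\Psi\gamma$ use the carrier $F\mapsto F$. For $\gamma\Psi$ assign to a cube $f$ the complex $X_F$, where $F$ is the smallest face containing the image of $f$.
So $\gamma$ is, up to homotopy equivalence, the inclusion $T\subseteq X$.

\begin{theorem}\label{thm:onto}
For all $W$ and $k$, the map $\gamma$ induces an isomorphism on $\pi_1$ and a surjection on $\pi_2$.
\end{theorem}

\begin{proof}
The complex $T$ contains the $1$-skeleton of $X$. Call a $2$-cube \emph{compressible} if its characteristic map can be deformed into $T$ with the boundary fixed. It suffices to show that all $2$-cubes are compressible, since then the pair $(X,T)$ is $2$-connected. Note that if five faces of a $3$-cube are compressible, then so is the sixth.

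Fix cosets $R$ and $R'$ of standard parabolic subgroups of rank at most $k-2$. A \emph{rung} is a pair $(x,y)\in R\times R'$ with $x\sim y$. Any two rungs $a,b$ are opposite sides of a $2$-cube, and every $2$-cube arises in this way for some $R$ and $R'$. Write $a\approx b$ if this $2$-cube is compressible. This certainly holds if $a$ and $b$ lie in a common face of $P_k$.

Given three rungs $a,b,c$, place $a,b,c,c$ at the vertices $00,10,11,01$ of $Q_2$ to obtain a $3$-cube. Two of its faces lie in $R$ and $R'$, and one is degenerate. So any two of $a\approx b$, $b\approx c$, $a\approx c$ imply the third, and $\approx$ is an equivalence relation. We must show that it has at most one class.

After a left translation we may assume that $R=W_I$ and $R'=dW_J$, where $d$ is the shortest element of $W_IdW_J$. We use two standard facts \cite[Section 2.1]{GP}. Every element of this double coset has the form $udv$ with $u\in W_I$, $v\in W_J$ and $\ell(udv)=\ell(u)+\ell(d)+\ell(v)$. Also, $W_I\cap dW_Jd^{-1}=W_L$, where $L=I\cap dJd^{-1}$.

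Let $(x,y)$ be a rung, and write $x^{-1}y=udv$ as above. Then $u,d,v\in W_K$, where $K=\supp(x^{-1}y)$ has at most $k-2$ elements. In particular $D=\supp(d)$ has at most $k-2$ elements.
Put $z=xu\in W_I$. Since $zd=yv^{-1}\in dW_J$, we have $z\in W_L$. The rungs $(x,y)$ and $(z,zd)$ both lie in $xW_K$, so they are equivalent.

It remains to show that $(z,zd)\approx(zs,zsd)$ for $z\in W_L$ and $s\in L$. Both rungs lie in $zW_{D\cup\{s\}}$, so we are done if $s\in D$.
Suppose that $s\notin D$. We have $sd=dt$ for some $t\in J$, and comparing supports gives $t=s$. Hence $d\alpha_s=\pm\alpha_s$. The sign is positive, because the coefficient of $\alpha_s$ in $d\alpha_s$ is $1$.
The vector $-\alpha_s$ has nonnegative inner product with the simple roots of $W_D$. Its stabilizer in $W_D$ is therefore generated by the elements of $D$ that fix it \cite[Section 1.12]{Hum}. This stabilizer contains $d$, whose support is all of $D$, so $s$ commutes with every element of $D$.
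Thus $zF_{D\cup\{s\}}$ is a face of $P_k$, and the two rungs are equivalent.
\end{proof}

The case $k=3$ now follows from known results. The lifting argument is modeled on the one used by Lutz \cite{Lutz} for graphs without short cycles.

\begin{theorem}\label{thm:three}
If $k=3$, then $\gamma$ is a homotopy equivalence. In particular, $\pi_m(\M(\WW_{n,3}))\cong A_m^{n-2}(\CC(W))$ for all $m$.
\end{theorem}

\begin{proof}
Davis, Januszkiewicz and Scott \cite[Theorem 0.1.9]{DJS} showed that $\M(\WW_{n,3})$ is aspherical. By Theorem \ref{thm:onto}, it suffices to show that $A_m(\Gamma_3(W))=0$ for $m\geq2$.

The graph $\Gamma_3(W)$ is the Cayley graph of $(W,S)$. It is covered by the Cayley graph $\Gamma'$ of the right-angled group $W'$. It has no $3$-cycles, and its $4$-cycles come from commuting pairs of generators, so they lift to $4$-cycles. Consequently, for $m\geq 2$, every based graph map $\mathbb{Z}^m\to\Gamma_3(W)$ lifts to a based graph map to $\Gamma'$.

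The graph $\Gamma'$ is the $1$-skeleton of a CAT(0) cube complex \cite{Dav}, and hence a median graph \cite{Che}. The image of the lift is finite, so it lies in a finite convex subgraph, which is again median. A finite median graph is a retract of some $Q_N$ \cite{Ban}. Its discrete homotopy groups therefore vanish, and the lift is null-homotopic.
\end{proof}

\section{A description of $A_2^{n-k+1}(\CC(W))$}

Recall that $\EE$ consists of the fixed spaces of the parabolic subgroups of types $B_3$ and $H_3$. The arrangement $\WW_{n,4}$ consists of these together with the fixed spaces of the parabolic subgroups of type $A_3$.

\begin{theorem}\label{thm:two}
If $k\neq4$, then $A_2^{n-k+1}(\CC(W))=0$. If $k=4$, then
\[
A_2^{n-3}(\CC(W))\cong\pi_2(\M(\EE)).
\]
This group is free abelian, and its rank is the sum of the following numbers over the irreducible factors of $W$.
\[
\renewcommand{\arraystretch}{1.3}
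\begin{array}{c|c|c|c|c}
A_j,\ D_j,\ E_j,\ \text{dihedral} & B_j & H_3 & F_4 & H_4\\ \hline
0 & \binom j2 2^{j-2}-j2^{j-1}+2^j-1 & 1 & 47 & 119
\end{array}
\]
The groups $\pi_2(\M(\WW_{n,k}))$ and $A_2^{n-k+1}(\CC(W))$ are isomorphic if and only if $k\neq4$ or $W$ has no parabolic subgroup of type $A_3$.
\end{theorem}

We need two lemmas, one to kill classes and one to detect them. The first is stated for all ranks, since it is also the main tool of Section 5. We use the conventions $D_2=A_1\times A_1$ and $D_3=A_3$.

\begin{lemma}\label{lem:fill}
Let $W$ be of type $D_n$ with $n\geq2$, or of type $A_n$ with $n\geq3$, and let $k=n+1$. Then there is a carried map $P\to X$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $D_2$ we have $P_3=P$, and $\gamma$ is such a map. Assume then that $W=D_n$ with $n\geq3$, or that $W=A_n$ with $n\geq4$.

In $\Gamma=\Gamma_{n+1}(W)$, two chambers are adjacent if they share a vertex of $\CC(W)$. Let $v$ be the vertex specified below, whose stabilizer has type $D_{n-1}$ or $A_{n-1}$ respectively. Let $\Gamma^v\subseteq\Gamma$ be the graph in which two chambers are adjacent if they share a vertex other than $v$.

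On the facet $F^v$ of $P$ dual to $v$, the graph $\Gamma^v$ restricts to $\Gamma_n(D_{n-1})$ or $\Gamma_n(A_{n-1})$. So induction gives a carried map $F^v\to X(\Gamma^v)$. On every other facet, $\Gamma^v$ restricts to a complete graph. By the carrier lemma, our map extends to a carried map $\partial P\to X(\Gamma^v)$.
It now suffices to show that the inclusion $X(\Gamma^v)\to X(\Gamma)$ is null-homotopic. We do this with a short sequence of graph maps $\Gamma^v\to\Gamma$, each near the next.

\emph{Type $A_n$.} Chambers are permutations $w=(w_1,\dots,w_N)$, where $N=n+1$. The vertices of $w$ are the sets $\{w_1,\dots,w_i\}$ with $1\leq i\leq n$. Take $v=\{N\}$.

Let $g_1(w)$ be obtained by exchanging the first two letters if $w_1=N$, and let $g_1(w)=w$ otherwise. Every vertex of $w$ other than $v$ is a vertex of $g_1(w)$. So $g_1$ is a graph map $\Gamma^v\to\Gamma$ near the inclusion.
Let $g_2(w)$ be obtained by moving $N$ to the end. All the $g_2(w)$ share the vertex $\{1,\dots,n\}$, so $g_2$ is a graph map near a constant map. Finally, $g_1(w)$ and $g_2(w)$ have the same first letter, so $g_1$ is near $g_2$.

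\emph{Type $D_n$.} Chambers are sequences $w=(w_1,\dots,w_{n-1})$ in $\{\pm1,\dots,\pm n\}$ with distinct absolute values. If $j$ is the missing absolute value, the chamber is $x_{w_1}>\dots>x_{w_{n-1}}>|x_j|$, where $x_{-i}=-x_i$. Its vertices are the sets $\{w_1,\dots,w_i\}$ with $1\leq i\leq n-2$, and the two sets $\{w_1,\dots,w_{n-1},\pm j\}$. Take $v=\{-1\}$.

If $-1$ does not occur in $w$, put $g_1(w)=g_2(w)=w$. Otherwise obtain $g_1(w)$ by moving $-1$ to the end, and obtain $g_2(w)$ from $g_1(w)$ by replacing $-1$ with $1$.
Let $a\neq v$ be a vertex of $w$. The following table gives a vertex of $g_i(w)$ that depends only on $a$.
\[
\begin{array}{l|c|c}
 & g_1(w) & g_2(w)\\ \hline
-1\notin a & a & a\\
-1\in a,\ |a|\leq n-2 & a\setminus\{-1\} & a\setminus\{-1\}\\
-1\in a,\ |a|=n & a & (a\setminus\{-1\})\cup\{1\}
\end{array}
\]
Hence $g_1$ and $g_2$ are graph maps $\Gamma^v\to\Gamma$. The chambers $w$ and $g_1(w)$ have the same vertices of size $n$, and $g_1(w)$ and $g_2(w)$ have the same first letter. So the inclusion is near $g_1$, and $g_1$ is near $g_2$.

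The letter $-1$ does not occur in $g_2(w)$. If $1$ occurs, obtain $g_3(w)$ by moving it to the front. Otherwise obtain $g_3(w)$ by putting $1$ in front of $g_2(w)$ and deleting the last letter. In both cases $g_2(w)$ and $g_3(w)$ share a vertex of size $n$. All the $g_3(w)$ share the vertex $\{1\}$. So $g_3$ is a graph map that is near both $g_2$ and a constant map.
\end{proof}

Now let $W$ be arbitrary, let $k\geq 4$, and let $F$ be a face of type $A_{k-1}$ or $D_{k-1}$. The proper faces of $F$ lie in $P_k$, so all carried maps on $\partial F$ are homotopic in $X_F$. Lemma \ref{lem:fill} therefore gives:
\begin{equation}\label{eq:kill}
\text{every carried map $\partial F\to X_F$ is null-homotopic.}
\end{equation}
In the same way, every carried chain map sends the cycle $\partial F$ to a boundary in $X_F$.

For the second lemma let $k=4$. If $u\sim v$, let $b_{\{u,v\}}$ be the barycenter of the smallest face of $P$ containing $u$ and $v$. We allow $u=v$. This point lies in both closed chambers, and its stabilizer has rank at most $2$.

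\begin{lemma}\label{lem:hemi}
Let $f$ be a $3$-cube of $\Gamma_4(W)$. The convex hull of the points $b_{f(e)}$, where $e$ runs over the twelve edges of $Q_3$, is contained in $\M(\EE)$.
\end{lemma}

\begin{proof}
Let $G$ be a parabolic subgroup of type $B_3$ or $H_3$. Since $G$ does not fix $b_{f(e)}$, the orthogonal projection of this point to $\Fix(G)^\perp$ is nonzero. Let $y_e$ be the unit vector in its direction.
Each closed chamber of $W$ projects into a closed chamber of $G$. So if $e$ and $e'$ meet, then $y_e$ and $y_{e'}$ lie in a common closed chamber of $G$.

Put $\theta=\arccos(1/\sqrt3)\approx54.7^\circ$. The extreme rays of a chamber make angles at most $\theta$ with each other. In type $B_3$ they are spanned by $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$, and in type $H_3$ all three angles are less than $38^\circ$. Any two vectors in a closed chamber therefore make an angle at most $\theta$.

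In the line graph of $Q_3$, each vertex has four vertices at distance one, six at distance two, and one at distance three. Put $y=\sum_e y_e$. Since $3\theta<\pi$, for every $e$ we have
\[
(y_e,y)\geq1+4\cos\theta+6\cos2\theta+\cos3\theta=\frac{7}{3\sqrt3}-1>0 .
\]
So the functional $(\,\cdot\,,y)$ is positive on the convex hull, and it vanishes on $\Fix(G)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
For $k=3$, both second homotopy groups vanish by the proof of Theorem \ref{thm:three}. For $k\geq5$, the complex $P_k$ contains the $3$-skeleton of $P$, so $\pi_2(P_k)=0$, and Theorem \ref{thm:onto} gives $\pi_2(X)=0$.

Let $k=4$. The spaces $P_4$, $P(\EE)$ and $X$ are simply connected, so we may work with $H_2$ in place of $\pi_2$. We first construct a map $\Phi\colon X^{(3)}\to\M(\EE)$ on the $3$-skeleton of $X$.

Let $Z$ be the simplicial complex whose vertices are the sets $\{u,v\}$ with $u\sim v$, singletons included. A collection of such sets $e$ is a simplex if the convex hull of the points $b_e$ lies in $\M(\EE)$. Then $e\mapsto b_e$ extends affinely to a map $b\colon Z\to\M(\EE)$.

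For a cube $f$ of dimension at most $3$, let $E(f)$ be the collection of two-element sets that are images of edges under $f$. It is a simplex of $Z$ by Lemma \ref{lem:hemi}, applied to $f$ composed with a projection from $Q_3$.
For each $u$ in the image of $f$, the singleton $\{u\}$ and the members of $E(f)$ containing $u$ also form a simplex. Indeed, a convex combination that gives positive weight to $b_{\{u\}}$ lies in the open chamber $u$.
Let $Z(f)$ be the union of all these simplices. It is either a point, or a simplex with cones attached along nonempty faces, so it is contractible. Also $Z(f')\subseteq Z(f)$ if $f'$ is a face of $f$. The carrier lemma gives a map $X^{(3)}\to Z$, and we let $\Phi$ be its composite with $b$.

By construction, $\Phi$ sends $X_F\cap X^{(3)}$ into $F$. Hence $\Phi\gamma(F)\subseteq F$ for every face $F$ of the $2$-skeleton $P^{(2)}$. So $\Phi\gamma$ restricted to $P^{(2)}$ is homotopic to the inclusion $\iota\colon P^{(2)}\to\M(\EE)$.

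By Proposition \ref{prop:model}, $\iota_*\colon H_2(P^{(2)})\to H_2(\M(\EE))$ is onto. Its kernel is generated by the boundaries of the $3$-faces that are reducible or of type $A_3$. The map $\gamma_*\colon H_2(P^{(2)})\to H_2(X)$ kills these boundaries, by Lemma \ref{lem:contr} and \eqref{eq:kill}. It is onto by Theorem \ref{thm:onto}.
So $\gamma_*$ induces a surjection $H_2(\M(\EE))\to H_2(X)$. Since $H_2(X)=H_2(X^{(3)})$, the map $\Phi_*$ is a left inverse of this surjection, which is therefore an isomorphism.

The space $\M(\EE)$ is the product of the corresponding spaces for the irreducible factors of $W$.
In type $B_j$ it consists of the points with at most two zero coordinates. It is homotopy equivalent to the $2$-skeleton of the $j$-cube, whose Euler characteristic gives the stated rank.
In type $H_3$ it is $\mathbb{R}^3\setminus\{0\}$.
In types $F_4$ and $H_4$ it is homotopy equivalent to a $3$-sphere with points removed, and the numbers of points are $2\cdot1152/48=48$ and $14400/120=120$.
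In the other types $\EE$ is empty.

Finally, if $W$ has no parabolic subgroup of type $A_3$, then $\EE=\WW_{n,4}$. Otherwise, the surjection $H_2(P_4)\to H_2(X)$ kills an element of infinite order, by Lemma \ref{lem:link} and \eqref{eq:kill}. These finitely generated groups then have different ranks.
\end{proof}

\section{Higher homotopy groups for $k>3$}

Throughout this section $k\geq4$. We first show that the classes of the complement are lost.

\begin{theorem}\label{thm:null}
If $W$ has a parabolic subgroup of type $A_{k-1}$ or $D_{k-1}$, then $\gamma$ is not injective on $\pi_{k-2}$.
If $W$ is of type $A$ or $D$, then $\gamma$ is null-homotopic.
\end{theorem}

The first assertion applies to every irreducible $W$ with $k\leq n$, except $W=F_4$. Next, $X$ has classes that the complement does not have.

\begin{theorem}\label{thm:homology}
For every $k\geq4$ there is an $n$ with $k\leq n\leq k^{3/2}$ such that, for $W=A_n$,
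\[
H_{n-1}(X_k(W);\mathbb{Q})\neq0\qquad\text{and}\qquad H_{n-1}(\M(\WW_{n,k});\mathbb{Q})=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:examples}
Let $(W,k)$ be $(D_5,5)$ or $(E_6,6)$, so that $n=k$. Then $A_{k-1}^{1}(\CC(W))$ is infinite, while $\pi_{k-1}(\M(\WW_{n,k}))$ is finite.
\end{theorem}

All three theorems come from trying to extend $\gamma$ over more faces of $P$. We begin by arranging that reducible faces cause no obstruction.

Let $W$ be of type $A$ or $D$. Number $S$ along the diagram, ending in type $D$ with the two tips of the fork. Distinct components of a subset $I\subseteq S$ are then never interlaced, and we list them as $I_1,\dots,I_t$ in increasing order.
We have $F_I=F_{I_1}\times\dots\times F_{I_t}$. Cubes $f_j\colon Q_{m_j}\to W_{I_j}$ have a product $(x_1,\dots,x_t)\mapsto f_1(x_1)\cdots f_t(x_t)$, which is again a cube of $\Gamma_k(W)$. This gives an associative cellular map
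\[
\mu\colon X_{F_{I_1}}\times\dots\times X_{F_{I_t}}\longrightarrow X_{F_I}
\]
that commutes with the left action of $W_I$.

Let $\mathcal{I}$ be a nonempty family of subsets of $S$ that is closed under taking subsets. Let $P[\mathcal{I}]$ be the union of the faces $wF_I$ with $I\in\mathcal{I}$. Call a carried map $\phi$ on $P[\mathcal{I}]$ \emph{coherent} if, for all $I\in\mathcal{I}$:
\begin{enumerate}
\item[(a)] $\phi w=w\phi$ on $F_I$ whenever $w$ is the shortest element of $wW_I$;
\item[(b)] $\phi=\mu\circ(\phi\times\dots\times\phi)$ on $F_I=F_{I_1}\times\dots\times F_{I_t}$.
\end{enumerate}
Coherent chain maps are defined in the same way, with tensor products in (b). On the vertices of $P$, the identity map is coherent.

\begin{lemma}\label{lem:coherent}
Let $\phi$ be coherent on $P[\mathcal{I}]$, and let $I$ be a minimal subset not in $\mathcal{I}$. Suppose that $I$ is disconnected, or that $\phi$ extends to a carried map on $F_I$. Then $\phi$ has a coherent extension to $P[\mathcal{I}\cup\{I\}]$. The same holds for chain maps.
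\end{lemma}

\begin{proof}
If $I$ is connected, use the given extension on $F_I$. Otherwise define $\phi$ on $F_I$ by (b). To see that this agrees with the old values, write a proper face of $F_I$ as $uF_J$, with $u=u_1\cdots u_t$ shortest in $uW_J$ and $u_j\in W_{I_j}$. This face is the product of the faces $u_jF_{J\cap I_j}$, and each $u_j$ is shortest in its coset. By (a), (b) and the associativity of $\mu$, the old and the new values on $uF_J$ are both $u\phi u^{-1}$.

Now define $\phi$ on $wF_I$ by (a). If $w$ is shortest in $wW_I$ and $u\in W_I$ is shortest in $uW_J$, then $wu$ is shortest in $wuW_J$. So this also agrees with the old values.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:null}}]
The first assertion follows from Lemma \ref{lem:link} and \eqref{eq:kill}.

Let $W$ be of type $A$ or $D$. Every connected $I$ with $|I|=k-1$ has type $A_{k-1}$ or $D_{k-1}$. By Lemmas \ref{lem:contr} and \ref{lem:coherent} and by \eqref{eq:kill}, there is a coherent map $P_{k+1}\to X$. Its restriction to $P_k$ is homotopic to $\gamma$. So it suffices to contract $P_k$ inside $\M(\WW_{n,k+1})\simeq P_{k+1}$.

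We use the standard device of moving one coordinate at a time. In type $A$, where we work in $\mathbb{R}^{n+1}$ modulo the diagonal, a point lies in $\M(\WW_{n,k})$ if no $k$ coordinates are equal. In type $D$ the condition is that no $k$ coordinates have the same absolute value and no $k-1$ coordinates vanish.
Choose $c$ larger than the absolute value of every coordinate on $P_k$. Move $x_1$ linearly to $c$, then $x_2$ to $2c$, and so on. At each moment the coordinates at rest satisfy the conditions for $k$, so all the coordinates together satisfy the conditions for $k+1$. The homotopy ends at a constant map.
\end{proof}

We now show that the extension process cannot go on forever. Let $W$ be arbitrary again, and let $p_I$ be the orthogonal projection of $p$ to the span of the roots $\alpha_s$ with $s\in I$. The choice of $p$ affects neither $X$ nor the face poset of $P$, so we are free to choose it conveniently.

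\begin{proposition}\label{prop:obstruct}
Suppose that $n|p_I|^2<|p|^2$ whenever $|I|\leq k-2$. Then every carried map on $\partial P$, and every carried rational chain map on $\partial P$, sends the fundamental class to a nonzero element of $H_{n-1}(X;\mathbb{Q})$.
\end{proposition}

\begin{proof}
Let $\delta$ be the largest value of $|p_I|$ with $|I|\leq k-2$. If $u\sim v$ and $I=\supp(u^{-1}v)$, then
\[
|up-vp|=|p_I-u^{-1}vp_I|\leq2\delta .
\]
Let $f$ be an $m$-cube with $m\leq n$, and let $t\in[0,1]^m$. By \eqref{eq:psi}, $\Psi(f,t)$ is the mean of the random vector $f(\xi)p$, where $\xi_1,\dots,\xi_m$ are independent bits with means $t_1,\dots,t_m$.
The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its expected variances in each variable separately. Since $f(\xi)p$ has constant length $|p|$, it gives
\[
|p|^2-|\Psi(f,t)|^2\leq\sum_{i=1}^m t_i(1-t_i)(2\delta)^2\leq n\delta^2<|p|^2 .
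\]
So $\Psi$ does not vanish on $X^{(n)}$.

Let $Y$ be the union of $X^{(n)}$ and the complexes $X_F$ for the proper faces $F$. Then $\Psi$ maps $Y$ into $\mathbb{R}^n\setminus\{0\}$, and $H_{n-1}(Y;\mathbb{Q})=H_{n-1}(X;\mathbb{Q})$.
A carried map or chain map $\phi$ on $\partial P$ takes values in $Y$, and $\Psi\phi$ takes each face of $\partial P$ into itself. By the carrier lemma, $\Psi_*\phi_*[\partial P]=[\partial P]$. This class is nonzero in $H_{n-1}(\mathbb{R}^n\setminus\{0\};\mathbb{Q})$.
\end{proof}

In the simply laced types, normalize the roots so that $(\alpha,\alpha)=2$, and let $\rho$ be the vector with $(\rho,\alpha_s)=1$ for all $s\in S$. The projection $\rho_I$ is the corresponding vector for $W_I$. The value of $|\rho|^2$ is additive over components. It equals $j(j+1)(j+2)/12$ for $A_j$, and it equals $14$, $30$ and $78$ for $D_4$, $D_5$ and $E_6$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:homology}}]
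Take $W=A_N$ with $N=\lfloor k^{3/2}\rfloor$, and take $p=\rho$. The function $j(j+1)(j+2)$ is superadditive, so $|\rho_I|^2\leq(k-2)(k-1)k/12$ whenever $|I|\leq k-2$. Since $(N+1)(N+2)>k^3$, the hypothesis of Proposition \ref{prop:obstruct} holds. Hence there is no carried rational chain map defined on all of $P$.

Starting from the vertices, extend a coherent rational chain map $\phi$ one subset at a time, using Lemma \ref{lem:coherent}. The process must stop at some connected $I$ for which the cycle $\phi(\partial F_I)$ does not bound in $X_{F_I}$. Put $n=|I|$. By Lemma \ref{lem:contr} and \eqref{eq:kill} we have $n\geq k$. Since $X_{F_I}=X_k(A_n)$, we obtain $H_{n-1}(X_k(A_n);\mathbb{Q})\neq0$.

On the other hand, for $W=A_n$ with $n\geq k$, the complex $P_k$ omits the facets of type $A_{n-1}$. It is thus a proper subcomplex of the $(n-1)$-sphere $\partial P$, and $H_{n-1}(P_k;\mathbb{Q})=0$.
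\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:examples}}]
Since $n=k$, the arrangement $\WW_{n,k}$ consists of lines. Its complement is homotopy equivalent to a finite wedge of $(k-2)$-spheres. As $k-2\geq3$, the group $\pi_{k-1}$ of this wedge is a finite sum of copies of $\mathbb{Z}/2$.

The faces of $\partial P$ that are not in $P_k$ are facets of type $A_{k-1}$ or $D_{k-1}$. By \eqref{eq:kill}, $\gamma$ extends to a carried map $\partial P\to X$. If Proposition \ref{prop:obstruct} applies, then this map has infinite order in $\pi_{k-1}(X)\cong A^1_{k-1}(\CC(W))$. It remains to check the hypothesis of that proposition.

For $D_5$ take $p=\rho$. If $|I|\leq3$, then $|p_I|^2\leq5$, and $5\cdot5<30$.

For $E_6$ take $p=\rho+\omega+\omega'$, where $\omega$ and $\omega'$ are the fundamental weights at the ends of the two long arms. We have $(\rho,\omega)=(\rho,\omega')=8$ and $|\omega+\omega'|^2=4$, so $|p|^2=114$.
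It suffices to consider $|I|=4$. The value of $|p_I|^2$ is $14$ in type $D_4$ and $74/5$ in type $A_4$. For disconnected $I$ it is at most $43/4$, which is attained in type $A_3\times A_1$. All of these are less than $114/6=19$.
\end{proof}

\section{Conclusion and Open Problems}

The comparison map is a homotopy equivalence for every $W$ precisely when $k=3$. The conjecture of \cite{BSW}, read as a statement about abstract groups, is true for $k=3$ and false for $k=4,5,6$, and it is now decided in all cases with $m\leq2$.

For $k\geq7$, Theorems \ref{thm:null} and \ref{thm:homology} leave open an abstract isomorphism of homotopy groups. The following extension of Theorem \ref{thm:two} would exclude it.

\begin{conjecture}
For every $k\geq4$, the map $\gamma$ induces a surjection on $\pi_m$ for all $m\leq k-2$.
\end{conjecture}

Together with Theorem \ref{thm:null}, this would give $A^{n-k+1}_m(\CC(W))=0$ for $1\leq m\leq k-2$ in types $A$ and $D$. Our proof of Theorem \ref{thm:onto} compares two cosets at a time, and we do not see how to extend it to cubes of higher dimension.

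For $k=4$, the irreducible groups of rank at least $3$ for which the conjecture of \cite{BSW} holds in degree two are $B_3$, $H_3$ and $F_4$. We do not know whether it holds for them in higher degrees.

Finally, the contraction in Lemma \ref{lem:fill} uses edges $u\sim v$ for which $\supp(u^{-1}v)$ is disconnected. One may keep only the edges for which $u^{-1}v$ lies in an \emph{irreducible} standard parabolic subgroup of rank at most $k-2$. The comparison map is still defined for this smaller graph, and for $k=3$ nothing changes. Is it a homotopy equivalence for all $W$ and $k$?

\end{document}
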